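# Elliptic curves over a finite field with prescribed torsion: arbitrary level and almost the full range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Petrow expressed the moments of the Frobenius trace, over elliptic curves $E/\mathbb F_q$ containing a given group $A$, through traces of Hecke operators. We extend their formula to arbitrary conditions on the Frobenius action on torsion points, including $p$-power torsion. We then evaluate the moments asymptotically for $|A|$ up to $q^{1/2-o(1)}$; the previous range for cyclic $A$ was $q^{11/41}$. With the quasi-Riemann hypothesis, recently proved by OpenAI, our range is $|A|\le\sqrt q/(\log q)^{8+\varepsilon}$. Conversely, for every large $q$, Sato–Tate equidistribution fails for some $A$ with $|A|\asymp\sqrt q/\log\log q$.

## 1. Introduction

Let $q$ be a power of a prime $p$. Give each isomorphism class $E/\mathbb F_q$ the probability $1/(q|\mathrm{Aut}_{\mathbb F_q}E|)$. Put
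$$t_E=q+1-\#E(\mathbb F_q),\qquad \xi_E=\frac{t_E}{2\sqrt q},\qquad d\mu=\frac2\pi\sqrt{1-\xi^2}\,d\xi .$$
For $k\ge2$ let $U_{k-2}(t,q)=q^{k/2-1}U_{k-2}(t/2\sqrt q)$ be the normalized Chebyshev polynomial. The letter $\ell$ denotes a prime.

Let $A=\mathbb Z/n_1\times\mathbb Z/n_2$ with $n_2\mid n_1$, and let $\Phi_A$ be the indicator of $A\hookrightarrow E(\mathbb F_q)$. We assume $n_2\mid q-1$, since otherwise $\Phi_A=0$. Put
$$v(A)=\frac1{n_1n_2^2}\prod_{\ell\mid n_1}(1-\ell^{-2})^{-1}\prod_{\ell\mid n_1/(q-1,n_1)}\left(1+\ell^{-1-2\,\mathrm{ord}_\ell((q-1)/n_2)}\right).$$

### 1.1 Previous results

The main theorem of Kaplan and Petrow [KP] expresses $\mathbb E(U_{k-2}(t_E,q)\Phi_A)$ through Hecke traces when $p\nmid|A|$. Katsuoka [Ka] extended it to $p\mid|A|$. For level structures prime to $p$ there is also Deligne's cohomological formula; see [BV, §2.1].

These identities leave the size of the traces undetermined. For $p\nmid |A|$, the best evaluation I know is due to Petrow [Pe, Cor. 1.5]:
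$$\mathbb E(U_{k-2}(\xi_E)\Phi_A)=v(A)\Big(\delta_{k,2}+O_{k,\varepsilon}\big(\min(n_1,q^{1/44}n_1^{19/22})\,n_1n_2\,q^{-1/2}(qn_1)^\varepsilon\big)\Big).$$
His stated range of equidistribution is $q\gg n_2^2n_1^{41/11+\varepsilon}$, improving $q\gg n_2^2n_1^{4+\varepsilon}$ from [KP]. Kaplan and Petrow ask what uniformity can be expected [KP, §2.4]. Since $\Phi_A(E)=1$ forces $t_E\equiv q+1\pmod{|A|}$, one certainly needs $|A|=o(\sqrt q)$.

More is known for conditions on the trace alone, over prime fields. David, Koukoulopoulos and Smith [DKS, Thms. 1.3, 2.2] count traces in an interval of length $p^\varepsilon$, or in a residue class of modulus at most $p^{1/2-\varepsilon}$, saving powers of $\log p$. Under GRH, Ma [Ma] treats intervals longer than $\exp(C(\log\log p)^2)$ for every $C$. For Frobenius classes modulo $N$, the theorem of Castryck and Hubrechts [CH] is nontrivial only for $N\le q^{1/4}$.

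### 1.2 An exact formula for arbitrary level

Let $p\nmid N$, let $r\ge0$, and put $\mathcal G=\mathrm{GL}_2(\mathbb Z/N)\times(\mathbb Z/p^r)^\times$. Let $\mathcal G_q$ be the set of $(\gamma,u)\in\mathcal G$ with $\det\gamma=q$. Frobenius acting on $E[Np^r](\overline{\mathbb F}_q)$ defines a conjugacy class $\mathrm{Fr}_E\subset\mathcal G_q$, unless $r\ge1$ and $E$ is supersingular.

For a class function $\Psi$ on $\mathcal G$, put $\Psi(E)=\Psi(\mathrm{Fr}_E)$, with $\Psi(E)=0$ in the excluded case. Let $\overline\Psi$ be the mean of $\Psi$ on $\mathcal G_q$.

Let $\Gamma=\Gamma(N)\cap\Gamma_1(p^r)$. Let $\mathcal D$ be the set of integer matrices $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $q$ with $p^r\mid c$ and $(a,p^r)=1$. Put $\mathrm{wt}(\sigma)=1-p$ if $\sigma\equiv0\pmod p$, and $\mathrm{wt}(\sigma)=1$ otherwise. Define a Hecke operator by
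$$T_\Psi f(z)=\frac{q^{k-1}}{[\Gamma_0(p^r):\Gamma]}\sum_{\sigma\in\Gamma\backslash\mathcal D}\mathrm{wt}(\sigma)\Psi(\sigma,a)(cz+d)^{-k}f(\sigma z).$$

**Theorem 1.** For $N\ge3$, $k\ge2$ and every class function $\Psi$,
$$q\,\mathbb E\big(U_{k-2}(t_E,q)\Psi(E)\big)=\delta_{k,2}(q+\delta_{r,0})\overline\Psi-\mathrm{Tr}(T_\Psi\mid S_k(\Gamma))-\frac1{2N}\sum_{b\bmod N}\sum_\pm(\pm1)^k\Psi\left(\pm\left(\begin{smallmatrix}1&b\\0&q\end{smallmatrix}\right),\pm1\right).$$

To obtain $\Phi_A$, take $r=\mathrm{ord}_pn_1$ and $n_1\mid Np^r$, and let $\Psi(\gamma,u)$ indicate that $A$ embeds in $\ker(\gamma-1)\times\ker(u-1)$. Thus Theorem 1 covers all the moments in [KP] and [Ka]. For $r=0$ it is a classical counterpart of Deligne's formula. It follows fairly directly from Popa's trace formula. The main new results are the next three.

### 1.3 Evaluation of the moments

For $1/2\le\theta<1$, let $Z(\theta)$ be the statement that no $L$-function of a quadratic Dirichlet character vanishes in $\Re s>\theta$. The preprint [OAI, Thm. 1.1] proves $Z(7/8)$; see [Li] for a slight improvement. GRH gives $Z(1/2)$.

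Fix $\varepsilon,B>0$. For $1\le H\le\sqrt q$, call $(H,\eta)$ *admissible* in each of the following cases.

| Case | Input | Range | $\eta$ |
|---|---|---|---|
| (i) | classical | $H\ge\exp((\log q)^{1/2+\varepsilon})$ | $(\log q)^{-B}$ |
| (ii) | classical | $H\ge q^\varepsilon$ | $q^{-\varepsilon^2/12}$ |
| (iii) | $Z(\theta)$ | $H\ge(\log q)^{1/(1-\theta)+\varepsilon}$ | $\exp(-\frac13\sqrt{\log H})$ |
| (iv) | $Z(\theta)$ | $H\ge1$ | $q^\varepsilon H^{-(2-2\theta)/(3-2\theta)}$ |

With $\theta=7/8$, case (iii) needs $H\ge(\log q)^{8+\varepsilon}$, and case (iv) has $\eta=q^\varepsilon H^{-1/5}$. In every case $\eta H\gg\log q$. Implied constants may depend on $\varepsilon,B,\theta$.

For $f$ on $[-1,1]$, let $V(f)$ be $\sup|f|$ plus the total variation of $f$. Put $s_\pm=(p-1)/(24q)$ if $q$ is a square and $\sqrt q\equiv\pm1\pmod{n_1}$, and $s_\pm=0$ otherwise.

**Theorem 2.** Let $q$ be any prime power, possibly not coprime to $|A|$. If $H=\sqrt q/|A|$ and $(H,\eta)$ is admissible, then
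$$\mathbb E(f(\xi_E)\Phi_A)=v(A)\left(\int f\,d\mu+O(\eta V(f))\right)+s_+f(1)+s_-f(-1).$$
For ordinary curves alone, the formula holds without the terms $s_\pm$. In particular,
$$\mathbb E(U_{k-2}(t_E,q)\Phi_A)=v(A)\delta_{k,2}+(k-1)q^{k/2-1}\big(s_++(-1)^ks_-\big)+O_k\big(\eta\,v(A)q^{k/2-1}\big).$$

So the ordinary curves containing $A$ have probability $\sim v(A)$ and obey the Sato–Tate law, uniformly for
$$|A|\le\sqrt q\,/(\log q)^{8+\varepsilon}.$$
Without [OAI], this holds for $|A|\le\sqrt q\exp(-(\log q)^{1/2+\varepsilon})$. Petrow's error term remains better for small $A$.

If $q\ne p^2$, the word "ordinary" can be dropped, because $s_\pm\le q^{-3/4}\le H^{-3/2}v(A)$. If $q=p^2$, the terms $s_\pm$ can dominate. This happens for $A=(\mathbb Z/n)^2$ with $n\mid p-1$ and $n^3/p\to\infty$.

For an application, let $(n,p(p-1))=1$ and $H=\sqrt p/n$. Theorem 2 and [KP, Example 3] give $\mathrm{Tr}(T_p\mid S_k(\Gamma_1(n)))\ll_k\eta p^{k/2}$. Hence $\#X_1(n)(\mathbb F_p)\sim p$ for such $n\le\sqrt p/(\log p)^{8+\varepsilon}$. Here the genus can be $p^{1-o(1)}$, whereas the Weil bound requires genus $o(\sqrt p)$.

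The method also handles single Frobenius classes and short intervals.

**Theorem 3.** Let $N\ge1$, and let $\mathcal K$ be the conjugacy class of $(\gamma,u)\in\mathcal G_q$. Let $N_0$ be the largest divisor of $N$ modulo which $\gamma$ is scalar. Suppose $f$ is supported in an interval of length $\lambda\le2$, and put $H=\lambda\sqrt q/(2NN_0p^r)$. If $(H,\eta)$ is admissible, then
$$\mathbb E\big(f(\xi_E)\mathbf 1_{E\text{ ordinary},\ \mathrm{Fr}_E=\mathcal K}\big)=\frac{|\mathcal K|}{|\mathcal G_q|}\left(\int f\,d\mu+O(\lambda\eta V(f))\right).$$

For $N=1$ and $r=0$, this treats intervals of $(\log q)^{8+\varepsilon}$ traces, shorter than those Ma obtains under GRH.

Finally, the obvious condition $\sqrt q/|A|\to\infty$ is not sufficient.

**Theorem 4.** There is an absolute $c>0$ with the following property. For every sufficiently large prime power $q$ and every $H_0\in[\log\log q,\log q]$, there are a cyclic group $A$ with $H_0\le\sqrt q/|A|\le5H_0$ and an interval $J$ such that
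$$\big|\mathbb P(\xi_E\in J\mid\Phi_A=1)-\mu(J)\big|\ge c\,\frac{\log\log q}{H_0}.$$

The threshold for $\sqrt q/|A|$ therefore lies between $\log\log q$ and $(\log q)^{8+\varepsilon}$. I do not determine it exactly.

**Credit for methods.** Product formulas for isogeny classes go back to Gekeler [Ge] and were averaged in [DKS]. A second moment over medium-sized primes appears in [Ma]. Combining a smoothed Dirichlet series with Weil's bound follows Bykovskii and Soundararajan–Young [SY].

## 2. Proof of Theorem 1

We use the following results of Deuring, Waterhouse and Schoof [Sc, §4] throughout. For $t^2<4q$, let $\pi_t$ be a root of $X^2-tX+q$. Let $\chi$ be the quadratic character of $\mathbb Q(\pi_t)$, and let $\mathcal O\ni\pi_t$ be an order.

* **(E1)** If $p\nmid t$, exactly $h(\mathcal O)$ curves have trace $t$ and $\mathrm{End}_{\mathbb F_q}E=\mathcal O$.
* **(E2)** If $p\mid t$, this number is $(1-\chi(p))h(\mathcal O)$ when $\mathcal O$ is maximal at $p$, and $0$ otherwise. Such curves have $t^2\in\{0,q,2q,3q\}$ and total probability $O(q^{-1/2}\log q)$.
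* **(E3)** If $q$ is a square, the curves with $t=\pm2\sqrt q$ have Frobenius $\pm\sqrt q$ and group $(\mathbb Z/(\sqrt q\mp1))^2$. Each sign has probability $(p-1)/(24q)$.

Put $G=\mathrm{SL}_2(\mathbb Z)$. The set $\mathcal D$ is a finite union of double cosets $\Sigma$ of $\Gamma$, and $\mathrm{wt}(\sigma)\Psi(\sigma,a)$ is constant on each.

Suppose $\sigma,g\sigma\in\Sigma$ with $g\in G$. Then $g\equiv1\pmod N$, and $g$ fixes $(1,0)^T$ modulo $p^r$. So $g\in\Gamma$, and $|\Gamma\backslash\Sigma|=|G\backslash G\Sigma|$. Also $-1\notin\Gamma$ and all cusps are regular. Popa's trace formula [Po, Thms. 1, 2] therefore gives
$$\tfrac12\mathrm{Tr}([\Sigma]\mid S_k\oplus S_k^c)=\tfrac12\sum_M\epsilon(M)U_{k-2}(\mathrm{tr}M,q)\,\mathcal C_\Sigma(M)-\tfrac12\sum_{\mathfrak a}\sum_{\sigma\in\Gamma_{\mathfrak a}\backslash\Sigma_{\mathfrak a}/\Gamma_{\mathfrak a}}\frac{\min(a,d)^{k-1}}{\gcd(a,d)}\mathrm{sgn}(\mathrm{tr}\,\sigma)^k+\delta_{k,2}|\Gamma\backslash\Sigma|.$$
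The notation is as follows.

* $S_k^c$ is the space of antiholomorphic cusp forms.
* $M$ runs over scalar and elliptic $G$-conjugacy classes of determinant $q$, up to sign. For these, $\epsilon(M)$ is $1/6$ and $-2/|\mathrm{Stab}_GM|$ respectively.
* $\mathcal C_\Sigma(M)=\sum_{g\in\pm\Gamma\backslash G}\sum_\pm(\pm1)^k\mathbf 1_\Sigma(\pm gMg^{-1})$.
* $\mathfrak a$ runs over the cusps, the subscript denotes stabilizers, and $a,d$ are the absolute values of the eigenvalues of $\sigma$.

Popa states his Theorem 2 under a symmetry assumption whose purpose is to replace $S_k^c$ by $S_k$. We have kept $S_k^c$.

Sum over $\Sigma$ with the weights defining $T_\Psi$. These weights are invariant under conjugation by $\mathrm{diag}(-1,1)$. Hence $f(z)\mapsto f(-\bar z)$ identifies the traces on $S_k$ and $S_k^c$, and the left side becomes $\mathrm{Tr}(T_\Psi\mid S_k(\Gamma))$.

For an integer matrix $M$ of determinant $q$, put $\psi(M)=\mathrm{wt}(M)\Psi(M,u(M))$, where $u(M)$ is the $p$-adic unit eigenvalue. When $r=0$ the second argument is irrelevant. When $r\ge1$ and $p\mid\mathrm{tr}M$, put $\psi(M)=0$; no conjugate of $M$ then lies in $\mathcal D$.

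If $r\ge1$ and $p\nmid\mathrm{tr}M$, then $M$ acts by a unit on exactly one line in $\mathbb P^1(\mathbb Z/p^r)$. So $gMg^{-1}\in\mathcal D$ for exactly one coset $g\in\Gamma_0(p^r)\backslash G$. In all cases, the weighted sum of the $\mathcal C_\Sigma(M)$ is
$$\mathcal C(M)=\tfrac12\big(\psi(M)+(-1)^k\psi(-M)\big).$$

**Elliptic terms.** Choose the sign of $M$ so that its lower left entry is positive. There are $h(\mathcal O)$ such classes with trace $t$ and $\mathbb Q[M]\cap M_2(\mathbb Z)=\mathcal O$. Each has stabilizer $\mathcal O^\times$.

A rank two lattice is locally free over its quadratic multiplier ring. This applies both to $\mathbb Z^2$ and to the Tate modules of a curve with endomorphism ring $\mathcal O$. So $M\bmod N$ and Frobenius on $E[N]$ are both conjugate to $\pi_t$ acting on $\mathcal O/N\mathcal O$. On the $p$-power torsion points of an ordinary curve, Frobenius acts by the unit root.

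Using the symmetry $t\mapsto-t$, the elliptic terms equal
$$-\sum_{t^2<4q}U_{k-2}(t,q)\sum_{\mathcal O\ni\pi_t}\frac{h(\mathcal O)}{|\mathcal O^\times|}\psi(t,\mathcal O).$$
By (E1), the part with $p\nmid t$ is $-\sum U_{k-2}(t_E,q)\Psi(E)/|\mathrm{Aut}E|$, summed over ordinary curves.

The terms with $p\mid t$ matter only when $r=0$. Fix an order $\mathcal O_0\ni\pi_t$ maximal at $p$. Let $\mathcal O_j$, for $0\le j\le J$, be its suborders of index $p^j$ containing $\pi_t$. The value of $\Psi$ does not depend on $j$. Since $p$ divides the norm of $\pi_t$, we have $\pi_t\in p\mathcal O_j$ exactly when $j<J$.

The numbers $h_j=h(\mathcal O_j)/|\mathcal O_j^\times|$ satisfy $h_j=p^{j-1}(p-\chi(p))h_0$ for $j\ge1$. Therefore
$$h_J+(1-p)\sum_{j<J}h_j=(1-\chi(p))h_0.$$
This also holds for $J=0$, where $\chi(p)=0$. It matches (E2).

**Scalar terms.** These occur when $r=0$ and $q$ is a square. They equal $-\frac{p-1}{24}\sum_\pm U_{k-2}(\pm2\sqrt q,q)\Psi(\pm\sqrt q)$, matching (E3). So the elliptic and scalar terms total $-q\,\mathbb E(U_{k-2}(t_E,q)\Psi(E))$.

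**Cusp terms.** Let $\mathfrak a=g\infty$ have width $W$. Then $g^{-1}\sigma g=\pm\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, and double cosets correspond to $b$ modulo $W\gcd(a,d)$. Exactly $W$ cosets in $\pm\Gamma\backslash G$ lie over $\mathfrak a$. The cusp terms thus equal
$$-\tfrac12\sum_{ad=q}\min(a,d)^{k-1}\operatorname*{mean}_{b\in\mathbb Z}\,\mathcal C\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right).$$
If $p$ divides both $a$ and $d$, the mean vanishes. For $r\ge1$ this is because $\psi=0$. For $r=0$ it is because $\mathrm{wt}$ has mean zero over $b\bmod p$, independently of $b\bmod N$.

The pairs $(1,q)$ and $(q,1)$ contribute equally, since a $2\times2$ matrix over $\mathbb Z/N$ is conjugate to its transpose. Together they give the last term of Theorem 1.

**The weight two term.** Since $\Gamma_0(p^r)/\Gamma\cong\mathrm{SL}_2(\mathbb Z/N)\times(\mathbb Z/p^r)^\times$, this term is $\overline\Psi\sum_{\sigma\in\Gamma_0(p^r)\backslash\mathcal D}\mathrm{wt}(\sigma)$. The usual upper triangular representatives show that the sum is $q+\delta_{r,0}$. ∎

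## 3. Local factors

Call $D\in\mathbb Q_\ell$ a *discriminant* if $D\in\mathbb Z_\ell$ and, when $\ell=2$, also $D\equiv0,1\pmod4$. Put $K_\ell(D)=(1-(\frac D\ell)\ell^{-1})^{-1}$ for discriminants, and $K_\ell(D)=0$ otherwise. Put
$$L_\ell(D)=\sum_{j\ge0}\ell^{-j}K_\ell(D/\ell^{2j}).$$
On discriminants, both functions are at least $2/3$ and equal $1+O(1/\ell)$.

For $p\nmid t$ and $\Delta=t^2-4q<0$, (E1) and the class number formula give
$$\mathbb P\Big(t_E=t,\ [\mathrm{End}E:\mathbb Z[\pi_t]]=\prod_\ell\ell^{j_\ell}\Big)=\frac{\sqrt{|\Delta|}}{2\pi q}\prod_\ell\ell^{-j_\ell}K_\ell(\Delta/\ell^{2j_\ell}).\tag{1}$$
Euler products are taken in increasing order of $\ell$. Only $j_p=0$ occurs, and the factor at $p$ is then $(1-1/p)^{-1}$.

Write $\bar g$ for the mean of a function $g$ on $\mathbb Z_\ell$.

**Lemma 5.** (a) For $\ell\ne p$, the mean of $L_\ell(t^2-4q)$ over $t\in\mathbb Z_\ell$ is $1$.

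(b) Let $P_x(Y)=P_0(Y)+x\,l(Y)$ over $\mathbb Z_\ell$, with $P_0$ monic quadratic and $l$ linear taking only unit values. Then the mean of $L_\ell(\mathrm{disc}\,P_x)$ is $(1-\ell^{-2})^{-1}$.

*Proof.* Let $P$ be a monic quadratic of discriminant $D\ne0$, with $\rho_i(P)$ roots modulo $\ell^i$. Then
$$(1+1/\ell)L_\ell(D)=\sum_{i\ge0}\rho_i(P)\ell^{-i}$$
(compare [DKS, Thm. 3.1]). For $\ell\nmid D$ this follows from Hensel's lemma. Otherwise, translate so that $P\equiv Y^2\pmod\ell$. If $P$ is Eisenstein, both sides are $1+1/\ell$. If not, $P(\ell Y)=\ell^2P^*(Y)$ with $P^*$ integral. Then $\rho_i(P)=\ell\rho_{i-2}(P^*)$ for $i\ge2$, and $L_\ell(D)=1+\ell^{-1}L_\ell(D/\ell^2)$, so induction applies.

Now let $i\ge1$. In (a), each unit $Y$ is a root of $Y^2-tY+q$ for exactly one $t\bmod\ell^i$, and nonunits are never roots. So $\rho_i$ has mean $1-1/\ell$. In (b), each $Y$ is a root for exactly one $x\bmod\ell^i$, so $\rho_i$ has mean $1$. Sum over $i$. ∎

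An *atom* modulo $n$ is a function $\phi$ on $\mathbb Z/n$ such that $|\sum_x\phi(x)e^{2\pi ihx/n}|\le1$ for all $h$. Atoms are bounded by $1$, and indicators of residue classes are atoms.

For $g$ on $\mathbb Z_\ell$, let $\|g\|$ be the infimum of $\sum|c_i|$ over expansions $g=\sum c_i\phi_i$ into atoms modulo powers of $\ell$. Note that $|\bar g|\le\|g\|$.

**Lemma 6.** Let $I$ be a nonempty finite interval of integers. For functions $g_\ell$ attached to finitely many distinct primes,
$$\sum_{x\in I}\prod_\ell g_\ell(x)=|I|\prod_\ell\bar g_\ell+O\Big(\log(2|I|)\prod_\ell\|g_\ell\|\Big),$$
with an absolute constant.

*Proof.* By multilinearity, assume that each $g_\ell$ is an atom. By the Chinese remainder theorem, their product is an atom modulo some $n$. Fourier inversion bounds the error by
$$\frac1n\sum_{0<|h|\le n/2}\min(|I|,n/|h|)\ll\log(2|I|).\qquad∎$$

**Lemma 7.** Let $D\in\mathbb Z_\ell[x]$ have degree between $1$ and $4$, and suppose its values are discriminants. Then $\|K_\ell(D(x))-1\|$ and $\|L_\ell(D(x))-1\|$ are $O(\ell^{-1/2})$, with an absolute constant.

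*Proof.* Fix $j\ge0$. Let $x\in\overline{\mathbb Q}_\ell$, and let $\alpha$ be a root of $D$ nearest to $x$. By the ultrametric inequality, $|D(x')|\le|D(x)|$ whenever $|x'-\alpha|\le|x-\alpha|$. So $\{|D|\le\ell^{-2j}\}$ is a union of at most four closed discs.

Its intersection with $\mathbb Z_\ell$ is therefore a disjoint union of at most four classes $x_0+\ell^i\mathbb Z_\ell$. For each class, $\ell^{-2j}D(x_0+\ell^iy)$ is bounded by $1$ on the integers of $\overline{\mathbb Q}_\ell$, so it lies in $\mathbb Z_\ell[y]$. On that class, $K_\ell(D/\ell^{2j})=1+O(1/\ell)$ depends only on $y\bmod\ell$, or on $y\bmod8$ if $\ell=2$.

Hence $\|K_\ell(D/\ell^{2j})\|\ll1$. This settles $\ell=2$, and it shows that $\|L_\ell(D)-K_\ell(D)\|\ll1/\ell$.

For odd $\ell$, put $\phi(x)=(\frac{D(x)}\ell)$. Then
$$K_\ell(D)-1=\frac{\ell\phi+\phi^2}{\ell^2-1},\qquad\|\phi^2\|\le\ell .$$
If $D\bmod\ell$ is a constant times a square, then $\phi$ is constant outside at most two classes, so $\|\phi\|\ll1$. Otherwise, Weil's bound for mixed character sums gives $\|\phi\|\le4\sqrt\ell$. ∎

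## 4. Short averages of Euler products

Let $T\in\mathbb Z[x]$ have degree $1$ or $2$, and put $\Delta(x)=T(x)^2-4q$. Assume $p\nmid T(x)$ for at least a third of the classes $x\bmod p$. Put
$$g_p(x)=(1-1/p)^{-1}\mathbf 1_{p\nmid T(x)}.$$
For $\ell\ne p$, let $g_\ell:\mathbb Z_\ell\to[2/3,\infty)$ satisfy the following, with absolute constants.

* **(H1)** $g_\ell=1+O(1/\ell)$ and $\|g_\ell-1\|\ll\ell^{-1/2}$.
* **(H2)** For all but $O(\log q)$ primes, $\bar g_\ell=1+O(\ell^{-3/2})$, and $g_\ell(x)=K_\ell(\Delta(x))$ whenever $\ell\nmid\Delta(x)$.

**Proposition 8.** Let $(H,\eta)$ be admissible. Let $I$ be an interval of at most $5H$ integers on which $\Delta(x)<0$. Then
$$\sum_{x\in I}\prod_\ell g_\ell(x)=\big(|I|+O(\eta H)\big)\prod_\ell\bar g_\ell ,$$
uniformly in the coefficients of $T$.

We may assume $q$ is large. Let $1/2\le\sigma_0<1$. Call a primitive nonprincipal character of conductor at most $4q$ *good* if its $L$-function has no zero with $\Re s>\sigma_0$ and $|\Im s|\le3q$. We use two classical results.

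* **Zero density** [Mo, Thm. 12.2]. For $\sigma_0\ge4/5$, all but $O(q^{9(1-\sigma_0)}(\log q)^{14})$ of these characters are good.
* **Truncation** [GS, Lemma 2.1]. If $\chi$ is good, $2\le z\le q$, $\sigma_0+2/\log z\le\Re s\le1$ and $|\Im s|\le q$, then
$$\log L(s,\chi)=\sum_{2\le n\le z}\frac{\Lambda(n)\chi(n)}{n^s\log n}+O\big(z^{\sigma_0-\Re s}(\log z)^2\log q\big).\tag{2}$$

*Proof of Proposition 8.*

**Step 1: normalization.** Write $g_\ell/\bar g_\ell=1+h_\ell$ and $F=\prod_\ell(1+h_\ell)$. We must show that $\sum_IF=|I|+O(\eta H)$.

Every $h_\ell$ has mean zero, and $\|h_p\|\ll1$. For $\ell\ne p$, we have $|h_\ell|\le C/\ell$ and $\|h_\ell\|\le C\ell^{-1/2}$ with an absolute $C$.

Below, $d$ is squarefree and prime to $p$, and $h_d=\prod_{\ell\mid d}h_\ell$. Lemma 6 gives
$$\sum_{x\in I}(1+h_p(x))h_d(x)=|I|\delta_{d,1}+O\big(C^{\omega(d)}d^{-1/2}\log2H\big).\tag{3}$$

Both $F$ and our approximations to it contain the factor $1+h_p$. They therefore vanish when $p\mid T(x)$.

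For any other $x\in I$, let $\chi_x$ be the character of $\mathbb Q(\sqrt{\Delta(x)})$. Call $x$ good if $\chi_x$ is good. Each character arises from $O(1)$ such $x$. Indeed, $\pi_{T(x)}$ has norm $q$ and is coprime to its conjugate, so it generates one of two ideals in its field. The zero density bound therefore also bounds the number of bad $x$. Under $Z(\sigma_0)$ there are none.

By (H2), $h_\ell(x)=\chi_x(\ell)/\ell+O(\ell^{-3/2})$ outside a set of $O(\log q)$ primes. Hence
$$\mathcal Z_x(s):=\sum_dh_d(x)d^{1-s}=L(s,\chi_x)G_x(s).$$
With $\sigma=\Re s$, the Euler factors of $G_x$ are $1+O(\ell^{-1/2-\sigma}+\ell^{-2\sigma})$, apart from $O(\log q)$ factors of size $1+O(\ell^{-\sigma})$. So $G_x$ is holomorphic for $\sigma>1/2$. For fixed $\sigma>1/2$ it is bounded by $q^{o(1)}$. Moreover,
$$F(x)=(1+h_p(x))\mathcal Z_x(1)\ll(\log q)^{O(1)}.\tag{4}$$

**Step 2: cases (ii) and (iv).** Take $\sigma_0=1-\varepsilon/20$ in case (ii), where necessarily $\varepsilon\le1/2$. Take $\sigma_0=\theta$ in case (iv). Put $X=H^{2/(3-2\sigma_0)}\le q$. Then
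$$\sum_dh_d(x)e^{-d/X}=\frac1{2\pi i}\int_{(1)}\mathcal Z_x(1+s)\Gamma(s)X^s\,ds.$$
Move the contour to $\Re s=\sigma_0-1+\delta$, for a small fixed $\delta>0$. The residue at $0$ is $\mathcal Z_x(1)$.

For good $x$, (2) with $z=\log q$ bounds $L(1+s,\chi_x)$ by $q^{o(1)}$ on the part $|\Im s|\le q$ of the new line. The rest is negligible, by the decay of $\Gamma$ and the convexity bound. As $\delta$ is arbitrary,
$$F(x)=(1+h_p(x))\sum_dh_d(x)e^{-d/X}+O\big(q^{o(1)}X^{\sigma_0-1}\big).$$
For bad $x$, both $F(x)$ and the smoothed sum are $\ll(\log q)^{O(1)}$. Summing with (3), we get
$$\sum_IF-|I|\ll q^{o(1)}\big(X^{1/2}+HX^{\sigma_0-1}+\#\{\text{bad }x\}\big).$$
The first two terms both equal $H^{1/(3-2\sigma_0)}$. This proves case (iv).

In case (ii), they equal $H^{10/(10+\varepsilon)}\le Hq^{-\varepsilon^2/11}$. The number of bad $x$ is at most $q^{9\varepsilon/20+o(1)}\ll Hq^{-\varepsilon/2}$. This proves case (ii).

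**Step 3: cases (i) and (iii).** Put $w=\exp(\sqrt{\log H})$ and $z=H/w$. Write $F=F_1F_2F_3$, where $F_1$ contains $p$ and the primes up to $w$, $F_2$ contains the remaining primes up to $z$, and $F_3$ contains the rest. By Mertens' theorem, $F_1,F_2\ll(\log H)^{O(1)}$.

Expand $F_1=(1+h_p)\sum_dh_d$ over $w$-smooth $d$. By (3), the terms $d\le H$ contribute $|I|+O(H^{2/3})$ to $\sum_IF_1$. By Rankin's trick, the other terms contribute
$$\ll H\cdot H^{-1/\log w}\prod_{\ell\le w}(1+eC/\ell)\ll Hw^{-1}(\log H)^{O(1)}.$$

Next, $F_2=\exp(S+O(1/w))$, where $S=\sum_{w<\ell\le z,\,\ell\ne p}h_\ell$. Expand $S^2$ and apply Lemma 6 to the off-diagonal terms:
$$\sum_IS^2\ll\frac Hw+\log H\Big(\sum_{\ell\le z}\ell^{-1/2}\Big)^2\ll\frac{H\log H}w.$$
Since $|F_2-1|\le|\log F_2|\max(1,F_2)$, Cauchy–Schwarz gives
$$\sum_IF_1|F_2-1|\ll Hw^{-1/2}(\log H)^{O(1)}.$$
Therefore
$$\sum_IF_1F_2=|I|+O(Hw^{-1/3}).\tag{5}$$

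Take $\sigma_0=\theta$ in case (iii), and $\sigma_0=1-\log H/(20\log q)$ in case (i). In both cases $\sigma_0+2/\log z\le1$. For good $x$, (2) at $s=1$ gives
$$\log F_3(x)=\sum_{\ell>z}\frac{\chi_x(\ell)}\ell+O\Big(z^{-1/2}+\frac{\log q}z\Big)\ll z^{\sigma_0-1}(\log z)^2\log q.$$
In case (iii), this is $O(H^{-\delta})$ for some fixed $\delta>0$, and every $x$ is good. In case (i), it is $\ll\exp(-(\log q)^{2\varepsilon}/40)(\log q)^3$, and there are $O(H^{9/20}(\log q)^{14})$ bad $x$.

So $F_3=1+O(\eta)$ for good $x$. By (4), the bad $x$ contribute $O(\eta H)$ to $\sum_IF$, and they contribute $O(\eta H)$ to (5) as well. Since $F_1F_2\ge0$ and $w^{-1/3}\ll\eta$, (5) completes the proof. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 A common reduction

Let $\mathcal E$ be a set of ordinary curves whose traces lie in a progression $T(x)=t_0\pm Mx$. Suppose that, whenever $\Delta(x)<0$,
$$\mathbb P(E\in\mathcal E,\ t_E=T(x))=\frac{\sqrt{|\Delta(x)|}}{2\pi q\,M_0}\prod_\ell g_\ell(x),\tag{6}$$
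with $g_\ell$ as in §4 and $M_0$ a constant.

Let $f$ be supported in an interval of length $\lambda$, and put $H=\lambda\sqrt q/(2M)$. The points $T(x)/(2\sqrt q)$ have spacing $\lambda/(4H)$, so at most $5H$ of them lie in that interval.

Apply Proposition 8 to initial segments of these points, and sum by parts against $f(\xi)\sqrt{1-\xi^2}$. The main term is a Riemann sum for $\int f\,d\mu$, with error $O(\lambda V(f)/H)$. Hence
$$\mathbb E(f(\xi_E)\mathbf 1_{\mathcal E})=\frac{\prod_\ell\bar g_\ell}{MM_0}\left(\int f\,d\mu+O(\lambda\eta V(f))\right).\tag{7}$$

### 5.2 Proof of Theorem 2

Take $T(x)=q+1-|A|x$. Let $E$ be ordinary with trace $t=T(x)$, so that $n=\#E(\mathbb F_q)=|A|x$. Fix $\ell\ne p$. Let $a,b,e,\nu,j$ be the $\ell$-adic valuations of $n_1$, $n_2$, $q-1$, $n$ and $[\mathrm{End}E:\mathbb Z[\pi_t]]$ respectively. Put $m=\min(a,e)\ge b$.

**The local condition.** The $\ell$-part of $E(\mathbb F_q)$ is $\mathbb Z/\ell^{\nu-c_E}\times\mathbb Z/\ell^{c_E}$, where $c_E$ is the largest $c$ for which $\alpha_c=(\pi_t-1)/\ell^c$ is an endomorphism. The characteristic polynomial of $\alpha_c$ is
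$$Y^2-\frac{q-1-n}{\ell^c}\,Y+\frac n{\ell^{2c}},\tag{8}$$
of discriminant $\Delta/\ell^{2c}$. So $\alpha_c$ is integral exactly when $c\le e$ and $2c\le\nu$. It then lies in $\mathrm{End}E$ exactly when $c\le j$.

The $\ell$-part of $A$ embeds exactly when $c_E\ge b$ and $\nu-c_E\ge a$. This splits into the following disjoint cases.

1. *$c_E=c$ and $\nu\ge a+c$, for some $b\le c<m$.* When $\nu\ge a+c$, the polynomial (8) is $Y^2$ modulo $\ell$. If $j>c$, then $\alpha_c\in\mathbb Z+\ell\,\mathrm{End}E$. Its norm is divisible by $\ell$, so $\alpha_c\in\ell\,\mathrm{End}E$ and $c_E>c$. Thus $c_E=c$ exactly when $j=c$. The local factor in (1) is then $\ell^{-c}$.

2. *$c_E\ge m$ and $\nu\ge a+m$.* This is the remaining case: either $m=e$ and so $c_E=m$, or $m=a$ and the embedding is automatic. When $\nu\ge a+m$, the condition $c_E\ge m$ means $j\ge m$. The local factors sum to $\ell^{-m}L_\ell(\Delta/\ell^{2m})$.

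Since $\nu=a+b+\mathrm{ord}_\ell x$, summing (1) gives (6) with $M=|A|$, $M_0=n_2$ and
$$g_\ell(x)=\sum_{0\le i<m-b}\ell^{-i}\mathbf 1_{\ell^i\mid x}+\ell^{b-m}\mathbf 1_{\ell^{m-b}\mid x}\,L_\ell(\Delta(x)/\ell^{2m}).$$

**Verification of (H1).** By (8), $\Delta(\ell^{m-b}y)/\ell^{2m}$ lies in $\mathbb Z_\ell[y]$, and its values are discriminants. If $m=b$, Lemma 7 gives (H1) directly.

If $m>b$, note that $x\mapsto\mathbf 1_{\ell^i\mid x}\phi(x/\ell^i)$ is an atom whenever $\phi$ is. Lemma 7 then gives $\|g_\ell-1\|\ll1/\ell$, which implies (H1).

**The means.** We have $\bar g_\ell=\sum_{i<m-b}\ell^{-2i}+\ell^{-2(m-b)}\beta$, where $\beta$ is the mean of $L_\ell(\Delta/\ell^{2m})$ on $\ell^{m-b}\mathbb Z_\ell$.

* If $a=0$, then $g_\ell=L_\ell(\Delta)$, and $\bar g_\ell=1$ by Lemma 5(a). This gives (H2).
* If $1\le a\le e$, put $n=\ell^{2a}y$. With $c=a$, (8) becomes $Y^2-\ell^{-a}(q-1)Y+y(\ell^aY+1)$. By Lemma 5(b), $\beta=(1-\ell^{-2})^{-1}$. Hence $\bar g_\ell=(1-\ell^{-2})^{-1}$.
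* If $e<a$, then (8) with $c=e$ has two distinct roots modulo $\ell$. So $\beta=(1-1/\ell)^{-1}$, and $\bar g_\ell=(1-\ell^{-2})^{-1}(1+\ell^{-1-2(e-b)})$.

Finally, $\bar g_p=1$ if $p\nmid n_1$. If $p\mid n_1$, then $T\equiv1\pmod p$ and $\bar g_p=(1-1/p)^{-1}$, which agrees with the third formula for $e=b=0$.

Thus $\prod_\ell\bar g_\ell=n_1n_2^2v(A)$. Now (7) with $\lambda=2$ proves the theorem for ordinary curves.

**Supersingular curves.** The curves in (E3) contribute exactly $s_+f(1)+s_-f(-1)$.

Suppose a curve in (E2) contains $A$. Then $t\equiv2$ and $q\equiv1\pmod{n_2}$, while $t^2=iq$ with $0\le i\le3$. So $n_2\le4$, and $v(A)\ge H/(4\sqrt q)$. These curves therefore have probability $\ll v(A)(\log q)/H\ll\eta\,v(A)$. ∎

### 5.3 Proof of Theorem 3

Put $N_1=N/N_0$. Lift $\gamma$ to a matrix $\tilde\gamma$ of determinant $q$ over $\prod_{\ell\mid N}\mathbb Z_\ell$. Write $\tilde\gamma=c+N_0\gamma'$, with $c\in\mathbb Z$ prime to $N$. Then $\gamma'$ is nonscalar modulo each $\ell\mid N_1$, so modulo $N_1$ it is conjugate to its companion matrix.

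Let $E$ be ordinary with trace $t$, and put $\alpha=(\pi_t-c)/N_0$. Frobenius on $E[N]$ is conjugate to $\gamma$ exactly when the following hold:

* $\alpha$ is an endomorphism;
* $\alpha$ is nonscalar on $E[\ell]$ for each $\ell\mid N_1$;
* $\alpha$ has the same characteristic polynomial as $\gamma'$ modulo $N_1$.

The trace and norm of $\alpha$ are $(t-2c)/N_0$ and $(q-ct+c^2)/N_0^2$. So the three conditions say that $t\equiv\mathrm{tr}\,\tilde\gamma\pmod{NN_0}$, and that $j_\ell\ge\mathrm{ord}_\ell N_0$, with equality for $\ell\mid N_1$. The condition at $p$ is $t\equiv u+q/u\pmod{p^r}$.

Hence (6) holds with $M=NN_0p^r$, $M_0=N_0$ and $T(x)=t_0+Mx$. The local factors are $g_\ell=K_\ell(\Delta/N_0^2)$ for $\ell\mid N_1$, and $g_\ell=L_\ell(\Delta/N_0^2)$ for $\ell\nmid N_1p$. The characteristic polynomial of $\alpha$ has the form $P_0(Y)-xN_1p^r(N_0Y+c)$.

Lemma 7 gives (H1). For $\ell\mid N_1$, the function $g_\ell$ is constant. By Lemma 5, $\bar g_\ell=(1-\ell^{-2})^{-1}$ for the other $\ell\mid N$, and $\bar g_\ell=1$ for $\ell\nmid Np$. This gives (H2). Also $\bar g_p=p^r/|(\mathbb Z/p^r)^\times|$.

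The centralizer of $\gamma'$ modulo $N_1$ is $(\mathbb Z/N_1)[\gamma']^\times$. So the class of $\gamma$ has $N_1^2\prod_{\ell\mid N_1}(1-\ell^{-2})\bar g_\ell$ elements. Since $|\mathrm{SL}_2(\mathbb Z/N)|=N^3\prod_{\ell\mid N}(1-\ell^{-2})$, we obtain
$$\frac{|\mathcal K|}{|\mathcal G_q|}=\frac{\prod_\ell\bar g_\ell}{MM_0}.$$
Now apply (7). ∎

## 6. Proof of Theorem 4

We construct many moduli $n$ for which the isogeny classes with $t\equiv q+1\pmod n$ tend to be large just to the right of $t=0$ and small just to the left.

Let $\kappa\in(0,1)$ be a small absolute constant, chosen below. Put $y=\sqrt{\log q}$ and $R=\lfloor(\kappa/5)\log y\rfloor$. Let $Q=q^{o(1)}$ be the product of the primes $\ell\ne p$ in $(y^\kappa,y]$. Let $G$ be the power of $2$ in $[2H_0,4H_0)$. Then $R\asymp\kappa\log\log q$ and $R\le G/20$.

**Step 1: prescribing signs.** We claim that there are integers $\nu,\tau$ such that
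$$\left(\frac{(\tau+j\nu)^2-4q}\ell\right)=\mathrm{sgn}\,j\qquad(\ell\mid Q,\ 1\le|j|\le R).\tag{9}$$
By the Chinese remainder theorem, it suffices to treat one prime $\ell\mid Q$. Note that $\ell>e^{5R}$.

Choose $\nu\in\mathbb F_\ell^\times$ with $i^2\nu^2\ne16q$ for $1\le i\le2R$. The polynomials $P_j(\tau)=(\tau+j\nu)^2-4q$ are then separable and pairwise coprime. Weil's bound gives
$$\sum_{\tau\bmod\ell}\ \prod_{1\le|j|\le R}\left(1+\mathrm{sgn}(j)\Big(\frac{P_j(\tau)}\ell\Big)\right)\ge\ell-4R\,4^R\sqrt\ell .$$
The roots of the $P_j$ contribute at most $4R\,4^R$. For large $q$ we have $\sqrt\ell>8R\,4^R$, so some $\tau$ satisfies (9).

**Step 2: constructing the moduli.** For an integer $s$, put $W(n)=G^2n^2-sn+q+1$. Since $(\nu,Q)=1$, we can choose $s$ with
$$0\le s-2G\sqrt{q+1}<Q,\qquad W(\nu)\equiv\tau\pmod Q.$$
The discriminant of $W$ lies between $0$ and $q^{1/2+o(1)}$. So both roots of $W$ are real and equal $\sqrt q/G+O(q^{1/4+o(1)})$.

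Choose $n_0\equiv\nu\pmod Q$ within $Q$ of a root. For integers $1\le x\le q^{1/8}$, put
$$n(x)=n_0+Qx,\qquad T_j(x)=W(n(x))+j\,n(x).$$
Then $H_0\le\sqrt q/n(x)\le5H_0$. Factoring $W$ shows that $W(n(x))\ll q^{3/8+o(1)}$.

As $j$ runs over $\mathbb Z$, the $T_j(x)$ run in increasing order over all integers congruent to $q+1$ modulo $n(x)$. For $|j|\le R+1$,
$$\frac{T_j(x)}{2\sqrt q}=\frac j{2G}+O(q^{-1/9}),\qquad T_j(x)\equiv\tau+j\nu\pmod Q.$$
Let $J=[\frac1{4G},\frac{2R+1}{4G}]\subset(0,\frac12)$. Then $J$ captures exactly the indices $1\le j\le R$, and $-J$ captures exactly $-R\le j\le-1$. By (E2) and (E3), every curve with one of these traces is ordinary.

**Step 3: averaging.** Put
$$P_\pm(x)=\mathbb P\big(\pm\xi_E\in J,\ \mathbb Z/n(x)\hookrightarrow E(\mathbb F_q)\big).$$
To bound $P_+$ from below, keep only the curves with $\mathrm{End}E=\mathbb Z[\pi_t]$. By §5.2 their groups are cyclic, so they contain $\mathbb Z/n(x)$. By (1), their local factors are $g_\ell=K_\ell(T_j^2-4q)$.

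To bound $P_-$ from above, count all curves with the given traces. Their local factors are $g_\ell=L_\ell(T_j^2-4q)$.

We check the hypotheses of Proposition 8 for $T=T_j$.

* Lemma 7 gives (H1).
* For $\ell\nmid2pQ$, the polynomial $T_j$ has degree $2$ modulo $\ell$. If $T_j^2-4q=S^2$ over $\overline{\mathbb F}_\ell$, then $(T_j-S)(T_j+S)=4q$ would force $T_j$ to be constant. So Weil's bound applies and gives $\bar g_\ell=1+O(\ell^{-3/2})$. Here $L_\ell-K_\ell$ is $O(1/\ell)$ and is supported on at most four classes. This proves (H2).
* Modulo $p$, $T_j$ has degree at most $2$, and it equals $1$ when $p\mid n(x)$. So it is nonzero on a proportion at least $\max(1/p,1-2/p)\ge1/3$ of the classes.

By (9) and Mertens' theorem,
$$\prod_\ell\bar g_\ell\asymp\prod_{\ell\mid Q}\Big(1-\frac{\mathrm{sgn}\,j}\ell\Big)^{-1}\asymp\kappa^{-\mathrm{sgn}\,j},$$
with absolute constants once $q$ is large in terms of $\kappa$. Case (ii) of Proposition 8, with $H=q^{1/8}$, now gives
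$$\sum_xP_+(x)\gg\kappa^{-1}Rq^{-3/8},\qquad\sum_xP_-(x)\ll\kappa Rq^{-3/8}.$$
Fix $\kappa$ small enough that the first sum exceeds three times the second. Then $P_+(x)>3P_-(x)$ for some $x$.

Take $A=\mathbb Z/n(x)$. Since $\mu(J)=\mu(-J)$, the conditional probabilities of $J$ and $-J$ cannot both lie within $\mu(J)/2$ of $\mu(J)$. Finally, $\mu(J)\gg R/G\gg(\log\log q)/H_0$. ∎
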